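\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\copr}{copr}
\DeclareMathOperator{\gpr}{gpr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\oGa}{\overline{\Gamma}}
\newcommand{\ol}[1]{\overline{#1}}
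\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cc}{\mathcal C}
\newcommand{\oc}{\overline{\mathcal C}}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cy}{\mathcal Y}

\begin{document}

\title{Higgs categories without finiteness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller--Wu's structure theorem for the Higgs category of an ice quiver with potential assumes that the unfrozen part is Jacobi-finite. To identify the Higgs category with all pseudo-coherent Gorenstein projective modules over the boundary algebra, it also assumes that the relative Ginzburg dg algebra is concentrated in degree zero and coherent.

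We show that coherence is superfluous, and we replace concentration in degree zero by a necessary and sufficient condition. This condition holds whenever the cohomology is bounded. For principal coefficients on a connected acyclic quiver, it holds exactly in Dynkin type. The key step is to show that it forces the frozen simple modules to generate the cluster category.

For an arbitrary ice quiver with potential, we show that the Higgs category is $2$-Calabi--Yau, that Plamondon's category is an explicit quotient of it, and that its bounded derived category is the relative cluster category. It is Frobenius exactly when the unfrozen part is Jacobi-finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The additive categorification of cluster algebras without coefficients rests on the cluster categories of Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT}, Amiot \cite{Am} and Plamondon \cite{Pl}. In the presence of coefficients, the first models were Frobenius exact categories, such as those of Geiss--Leclerc--Schr\"oer \cite{GLS} and Jensen--King--Su \cite{JKS}. Wu's Higgs categories \cite{Wu1} unify the two constructions, and Keller--Wu \cite{KW} define them for every ice quiver with potential.

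One would like to recover a Higgs category from its projective-injective objects, as the category of Gorenstein projective modules over the boundary algebra. Theorems of this kind were proved under Noetherian hypotheses by Iyama--Kalck--Wemyss--Yang \cite{IKWY}, Pressland \cite{Pr} and Wu \cite{Wu1,Wu2}. Wu \cite{Wu2} also treats dg algebras with finite-dimensional total cohomology. Keller--Liu \cite{KL} prove such a theorem for the non-proper dg algebras attached to triples of flags. The main theorem of \cite{KW} weakens the Noetherian hypothesis to coherence. In this article, we determine which of the hypotheses of that theorem are needed.

We fix some notation. Let $(Q,F,W)$ be an ice quiver with potential, $\Ga$ its complete relative Ginzburg dg algebra, $A=H^0(\Ga)$, and $e$ the sum of the frozen idempotents. Let $\cc$ be the relative cluster category, $\ch\subseteq\cc$ the Higgs category, $T$ the image of $\Ga$ in $\cc$, and $\cp$ the additive closure of the image of $e\Ga$. Deleting the frozen vertices gives a quiver with potential $(\ol Q,\ol W)$ with Ginzburg dg algebra $\oGa$ and cluster category $\oc$, and a functor $p^*\colon\cc\to\oc$. Plamondon's subcategory of $\oc$ is denoted by $\cd(\ol Q,\ol W)$.

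Theorem~4.17 of \cite{KW} assumes that $(\ol Q,\ol W)$ is Jacobi-finite. Its parts 1) and 2) say that $\ch$ is Frobenius, with cluster-tilting object $T$ and stable category $\oc$. Parts 3) and 4) assume moreover that $H^i(\Ga)=0$ for $i\neq0$. They say that $\ch\simeq\gpr_\infty(eAe)$ if $A$ is right coherent, and that $\cc\simeq\cd^b(\ch)$. Without coherence, $\ch$ is identified only with a subcategory $\gpr_\infty(eAe,A)$, whose definition involves $A$. Our first theorem gives the form of parts 1), 2) and 4) which holds with no hypothesis at all.

\begin{Thm}[Theorem~\ref{thm:A}]\label{intro:A}
Let $(Q,F,W)$ be any ice quiver with potential.
\begin{itemize}
\item[1)] Let $\ci$ be the ideal of $\ch$ generated by the closure of $AeA$ in $A=\End(T)$. The functor $p^*$ induces an equivalence $\ch/\ci\iso\cd(\ol Q,\ol W)$ and bijections on $\Ext^1$. We have $\ci=[\cp]$ if and only if $AeA$ is closed.
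\item[2)] An object $X$ of $\cc$ lies in $\ch$ if and only if $p^*X\in\cd(\ol Q,\ol W)$ and $\Ext^i(X,\cp)=0=\Ext^i(\cp,X)$ for all $i>0$. The extriangulated category $\ch$ is $2$-Calabi--Yau with cluster-tilting object $T$. Its projectives and its injectives are the objects of $\cp$. It is Frobenius if and only if $(\ol Q,\ol W)$ is Jacobi-finite.
\item[3)] The category $\cc$ is the bounded derived category of the exact dg category enhancing $\ch$. If $H^i(\Ga)=0$ for $i\ne0$, then $\ch$ is exact and $\cc\simeq\cd^b(\ch)$.
\end{itemize}
\end{Thm}

For closed $AeA$, the full faithfulness in 1) is due to Keller--Wu \cite[Proposition~4.7 and the paragraph after it]{KW}. To our knowledge, earlier versions of \cite{KW} stated the equivalence in 1) for $\cp$ functorially finite in $\add T$. The current version proves it for Jacobi-finite $(\ol Q,\ol W)$. For finite-dimensional $A$, the first assertion of 3) is due to Chen \cite{Ch}.

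Our main result concerns the remaining part of Keller--Wu's theorem. Let $B=e\Ga e$ be the \emph{boundary dg algebra}. The functor $M\mapsto Me$ induces a triangle functor $\Phi\colon\cc\to\cd(B)$. Let $\gpr_\infty(B)$ be the category of pseudo-coherent dg $B$-modules $L$ such that $H^i(L)=0=\Ext^i_B(L,B)$ for all $i>0$ (Definition~\ref{def:gpr}).

\begin{Thm}[Theorem~\ref{thm:B}]\label{intro:B}
For any ice quiver with potential, the following are equivalent.
\begin{itemize}
\item[1)] $\Phi$ induces an equivalence of extriangulated categories $\ch\iso\gpr_\infty(B)$.
\item[2)] $(\ol Q,\ol W)$ is Jacobi-finite and $\Phi$ is fully faithful on $\ch$.
\item[3)] $(\ol Q,\ol W)$ is Jacobi-finite and $\Ext^i_\Ga(\oGa,\Ga)=0$ for $i\ll0$.
\item[4)] $(\ol Q,\ol W)$ is Jacobi-finite, $\Ext^i_B(\Ga e,B)=0$ for $i>0$, and the images of the simple modules at the frozen vertices generate $\oc$ as a thick subcategory.
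\end{itemize}
\end{Thm}

The vanishing in 3) is automatic if $\Ga$ has bounded cohomology. In particular, we can remove the coherence hypothesis.

\begin{Cor}[Corollary~\ref{cor:bounded}]\label{intro:C}
Assume that $(\ol Q,\ol W)$ is Jacobi-finite and that $H^i(\Ga)=0$ for $i\ne0$, and identify $B$ with $eAe$. Then $B$ has injective dimension at most $3$ on both sides, and we have equivalences
\[
\ch\simeq\gpr_\infty(B),\qquad \cc\simeq\ck^{-,b}(\proj B),\qquad \oc\simeq\ck^{-,b}(\proj B)/\ck^b(\proj B).
\]
The last category is generated, as a thick subcategory, by the simple $B$-modules.
\end{Cor}

Here the injective dimension is taken in the category of all modules. The hypotheses of the corollary do not imply that $A$ is coherent (Section~\ref{ss:noncoherent}). The generation statement resembles the fact that the residue field generates the singularity category of an isolated singularity, cf.~\cite[Appendix~A]{KMV}. In our proof it comes first, and it supplies the finiteness which is usually drawn from coherence.

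Theorem~\ref{intro:B} also applies without any knowledge of the cohomology of $\Ga$. In finite cluster type, its conditions hold for essentially every choice of frozen part (Proposition~\ref{prop:finitetype}). For principal coefficients on a connected acyclic quiver, they hold if and only if the quiver is Dynkin (Proposition~\ref{prop:principal}). We do not know whether they are always left-right symmetric, cf.~Remark~\ref{rem:reflexive}.

The plan is as follows. Section~\ref{s:prelim} states the results that we import. Sections~\ref{s:higgs} and~\ref{s:plamondon} prove Theorem~\ref{intro:A}. Section~\ref{s:boundary} proves Theorem~\ref{intro:B} and Corollary~\ref{intro:C}. Section~\ref{s:examples} contains the examples.

\subsection*{Notation and conventions}
As in \cite{KW}, the field $k$ is algebraically closed of characteristic zero, $D$ is the $k$-dual, and modules are right modules unless we say otherwise. For a dg algebra $\Lambda$ concentrated in non-positive degrees, $(\cd^{\le0},\cd^{\ge0})$ is the standard $t$-structure on $\cd(\Lambda)$, and $\pvd\Lambda$ consists of the dg modules with finite-dimensional total cohomology. Boundedness always refers to cohomology. We put $\Ext^i(M,N)=\Hom(M,\Si^iN)$ and $M^\vee=\RHom_\Lambda(M,\Lambda)$, for right and for left modules. We write $[U]$ for the ideal of morphisms factoring through $\add U$. The path $\beta\alpha$ is $\alpha$ followed by $\beta$. References to \cite{KW} follow the numbering of its revision of November 2026.

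\section{Preliminaries}\label{s:prelim}

\subsection{Complete relative Ginzburg dg algebras}\label{ss:ginzburg}
An ice quiver with potential $(Q,F,W)$ consists of a finite quiver $Q$, a subquiver $F$ of frozen vertices and arrows, and a potential $W$ on $Q$ in the sense of \cite[Definition~2.5]{KW}. Add to $Q$ a reverse arrow $a^*$ of degree $-1$ for each unfrozen arrow $a$, and a loop $t_i$ of degree $-2$ at each unfrozen vertex $i$. The dg algebra $\Ga$ is the degreewise completed path algebra of this graded quiver, with
\[
d(a^*)=\partial_aW,\qquad d(t_i)=e_i\Bigl(\sum_{a\notin F_1}[a,a^*]\Bigr)e_i .
\]
Changing the signs of the $t_i$ identifies $\Ga^{op}$ with the dg algebra of the opposite ice quiver with potential. So every result below has a version for left modules. Let $p\colon\Ga\to\oGa$ be the deletion of the frozen vertices and $p^*=-\lten_\Ga\oGa$. We have $\ol A:=H^0(\oGa)=A/\ol{AeA}$, and $(\ol Q,\ol W)$ is \emph{Jacobi-finite} if $\ol A$ is finite-dimensional.

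Let $\fm^n$ be the closed dg ideal spanned by the paths of length at least $n$, and let $S=\Ga/\fm=\bigoplus_iS_i$ be the sum of the simple modules. As a graded module, $e_i\fm$ is the sum of the $\alpha\Ga$, where $\alpha$ runs through the graded arrows ending at $i$. Thus the cone of $e_i\fm\to e_i\Ga$ is a semi-free resolution of $S_i$ with finitely many generators, lying in degrees $-3,\dots,0$, cf.~\cite[Section~2.14]{KY}. In particular $\pvd\Ga=\thick(S)\subseteq\per\Ga$. We write $\pvd_e\Ga$ for the subcategory of the $N\in\pvd\Ga$ with $Ne$ acyclic. It is generated by the unfrozen simples.

We will use the dg bimodules
\[
I_n=D(\Ga/\fm^n),\qquad I=\bigcup_nI_n .
\]
Since $\Ga$ is complete, $DI=\Ga$. So for each $M\in\cd(\Ga)$ we have an isomorphism of left dg modules
\begin{equation}\label{eq:I}
M^\vee\simeq D(M\lten_\Ga I).
\end{equation}

\subsection{Results of Keller--Wu}
The \emph{relative cluster category} $\cc$ is the idempotent completion of $\per\Ga/\pvd_e\Ga$. Let $\pi\colon\per\Ga\to\cc$ be the canonical functor, $T=\pi\Ga$ and $\cp=\add\pi(e\Ga)$. Put
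\begin{gather*}
\cf=\add\Ga*\Si\add\Ga,\qquad \pr T=\add T*\Si\add T,\qquad \copr T=\Si^{-1}\pr T,\\
\cy=\{X\in\cc\mid\Ext^i(X,\cp)=0=\Ext^i(\cp,X)\text{ for all }i>0\}.
\end{gather*}
Thus $X$ lies in $\pr T$, respectively $\copr T$, if it has a \emph{presentation} $V_1\to V_0\to X\to\Si V_1$, respectively a \emph{copresentation} $X\to U_0\to U_1\to\Si X$, with $V_j,U_j\in\add T$. Let $RX=\Ext^1(T,X)$ and $R'X=\Ext^1(X,T)$. The \emph{Higgs category} $\ch$ consists of the $X\in\pr T\cap\copr T\cap\cy$ such that $RX$ is finite-dimensional. A bar denotes the corresponding notion for $(\ol Q,\varnothing,\ol W)$, whose Higgs category is Plamondon's category $\cd(\ol Q,\ol W)$.

\begin{Prop}[\cite{KW}]\label{prop:KW}
The following hold for every ice quiver with potential.
\begin{itemize}
\item[a)] For $N\in\pvd_e\Ga$ and $M\in\cd(\Ga)$, there is a bifunctorial isomorphism $D\Hom(N,M)\simeq\Hom(M,\Si^3N)$.
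\item[b)] The category $\per\Ga$ is Krull--Schmidt, $\cf=\per\Ga\cap\cd^{\le0}\cap{}^\perp\cd^{\le-2}$, and $\pi$ induces an equivalence $\cf\iso\pr T$.
\item[c)] For $X\in\copr T$ and $Y\in\cc$, the functor $R$ induces a bijection from $\Hom(X,Y)/[T]$ to $\Hom_A(RX,RY)$. Each finite-dimensional $A$-module annihilated by $e$ is isomorphic to $RX$ for some $X\in\pr T\cap\copr T$.
\item[d)] The subcategory $\ch$ is extension-closed in $\cc$.
\item[e)] The functor $p^*$ takes $\pvd_e\Ga$ to $\pvd\oGa$, and so induces $p^*\colon\cc\to\oc$.
\end{itemize}
\end{Prop}

In \cite{KW}, see Proposition~2.12 for a), Proposition~3.4, Lemma~3.15 and Proposition~3.16 for b), Proposition~3.23 for c), Proposition~3.25 for d), and Proposition~3.9 with its proof for e).

We note three consequences, which are also used in \cite{KW}. First, by a), $\thick(e\Ga)$ is orthogonal to $\pvd_e\Ga$ on both sides. So $\pi$ is bijective on morphisms from or to objects of $\thick(e\Ga)$. Second, by a), the duality $(-)^\vee$ exchanges $\pvd_e\Ga$ and $\pvd_e\Ga^{op}$, and
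\begin{equation}\label{eq:dual}
H^j(N^\vee)\simeq DH^{3-j}(N)
\end{equation}
for $N$ in either category. Third, $\RHom(M,L)\simeq L\lten_\Ga M^\vee$ for perfect $M$, so b) gives
\begin{equation}\label{eq:F}
\cf=\{M\in\per\Ga\mid M\in\cd^{\le0},\ M^\vee\in\cd^{\le1}\}.
\end{equation}

\begin{Thm}[\cite{Am,KW}]\label{thm:KW}
Assume that $(\ol Q,\ol W)$ is Jacobi-finite.
\begin{itemize}
\item[a)] Restriction along $p$ identifies $\cd(\oGa)$ with the subcategory of the $M\in\cd(\Ga)$ such that $Me$ is acyclic. Each $M\in\cd(\Ga)$ fits into a natural triangle
\[
Me\lten_Be\Ga\longrightarrow M\longrightarrow p^*M\longrightarrow\Si(Me\lten_Be\Ga).
\]
The kernel of $p^*\colon\per\Ga\to\per\oGa$ is $\thick(e\Ga)$.
\item[b)] The categories $\per\oGa$ and $\oc$ are Hom-finite, $\oc$ is $2$-Calabi--Yau, and $\oc=\pr\ol T$. The functor $p^*$ induces an equivalence $\per\Ga/\thick(e\Ga,\pvd_e\Ga)\iso\oc$.
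\item[c)] We have $\ch=\cy$, and $\ch$ is Frobenius extriangulated with projective-injectives $\cp$.
\end{itemize}
\end{Thm}

For a), see \cite[Propositions~2.13 and~2.14]{KW}. For b), see \cite[Proposition~2.5]{KaY}, \cite[Theorem~3.5]{Am} and \cite[Proposition~3.9]{KW} with its proof. For c), see \cite[Theorems~4.14 and~4.15]{KW}.

\section{Relative cluster categories and Higgs categories}\label{s:higgs}

In this section and the next, $(Q,F,W)$ is arbitrary.

\subsection{Two descriptions of the Higgs category}

\begin{Lem}\label{lem:dense}
The functor $\pi\colon\per\Ga\to\cc$ is essentially surjective.
\end{Lem}

\begin{proof}
The category $\pvd_e\Ga$ has a bounded $t$-structure, so $K_{-1}$ of its dg enhancement vanishes \cite[Theorem~1.1]{AGH}. By the localization sequence \cite{Sch}, the map $K_0(\per\Ga)\to K_0(\cc)$ is surjective. A dense triangulated subcategory is determined by its image in $K_0$ \cite[Theorem~2.1]{Th}, and the claim follows.
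\end{proof}

Two perfect modules $M$ and $M'$ with $\pi M\simeq\pi M'$ are linked by a roof of morphisms with cones in $\pvd_e\Ga$. Their duals are linked by the dual roof. Hence:
\begin{itemize}
\item[$(*)$] if $\pi M\simeq\pi M'$ and $H^i(M')=0$, then $H^i(M)$ is finite-dimensional and annihilated by $e$; the same holds for $M^\vee$ and $M'^\vee$.
\end{itemize}

\begin{Lem}\label{lem:prcopr}
We have $\ch=\pr T\cap\copr T$, and this category is Krull--Schmidt. For $X\in\ch$, both $RX$ and $R'X$ are finite-dimensional $\ol A$-modules.
\end{Lem}

\begin{proof}
Let $X\simeq\pi M\simeq\pi M'$ with $M\in\cf$ and $M'\in\Si^{-1}\cf$. For $i>0$ we have $\Hom(e\Ga,\Si^iM)=0=\Hom(M',\Si^ie\Ga)$, so $X\in\cy$. Full faithfulness on $\cf$ gives $RX\simeq H^1(M')$ and $R'X\simeq H^1(M^\vee)$. Since $H^1(M)=0=H^1(M'^\vee)$, these modules are finite-dimensional and annihilated by $e$, by $(*)$. They are also annihilated by a power of the arrow ideal, hence by $\ol{AeA}$. Finally, $\cf$ is closed under summands in $\per\Ga$. So $\pr T$ and $\copr T$ are Krull--Schmidt and closed under summands in $\cc$, and so is their intersection.
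\end{proof}

\begin{Prop}\label{prop:Y}
We have $\ch=\{X\in\cy\mid p^*X\in\cd(\ol Q,\ol W)\}$.
\end{Prop}

\begin{proof}
The functor $p^*$ preserves presentations and copresentations, so $p^*\ch\subseteq\cd(\ol Q,\ol W)$ by Lemma~\ref{lem:prcopr}. We prove the other inclusion.

\emph{Step 1. Let $M$ be perfect. If $H^i(M)e=0$ and $\dim H^i(p^*M)<\infty$ for all $i>0$, then $\tau_{>0}M\in\pvd_e\Ga$.}
We use induction on the top degree $t$ of the cohomology of $M$, and may assume $t>0$. The $A$-module $H^t(M)$ is finitely presented. It is therefore a Hausdorff topological module, and its annihilator is closed. So it is an $\ol A$-module, and
\[
H^t(M)=H^t(M)\otimes_A\ol A=H^t(p^*M)
\]
is finite-dimensional. Thus $\tau_{\ge t}M\in\pvd_e\Ga$. The module $\tau_{<t}M$ is perfect and satisfies the same hypotheses, by Proposition~\ref{prop:KW}~e).

\emph{Step 2.} Let $X\in\cy$ with $p^*X\in\cd(\ol Q,\ol W)$, and write $X=\pi M$. Since $X\in\cy$, the idempotent $e$ annihilates $H^i(M)$ and $H^i(M^\vee)$ for $i>0$. Since $p^*X$ has lifts in $\ol\cf$ and in $\Si^{-1}\ol\cf$, the spaces $H^i(p^*M)$ and $H^i((p^*M)^\vee)$ are finite-dimensional for $i>0$, by $(*)$. This holds for every lift $M$ of $X$. By Step~1 we may replace $M$ with $\tau_{\le0}M$. By Step~1 for left modules, $\tau_{>0}(M^\vee)\in\pvd_e\Ga^{op}$.

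We finish with the double truncation used in \cite[Lemma~5.3]{KW}. For $c\in\{0,1\}$, put $M_c=(\tau_{\le c}(M^\vee))^\vee$. In the triangle
\[
(\tau_{>c}(M^\vee))^\vee\longrightarrow M\longrightarrow M_c\longrightarrow\Si(\tau_{>c}(M^\vee))^\vee,
\]
the first term lies in $\pvd_e\Ga\cap\cd^{\le2-c}$, by \eqref{eq:dual}. So $\pi M_c\simeq X$, $M_c\in\cd^{\le1-c}$ and $M_c^\vee\in\cd^{\le c}$. By \eqref{eq:F}, both $M_1$ and $\Si M_0$ lie in $\cf$. Hence $X\in\ch$.
\end{proof}

\subsection{The bounded derived category}\label{ss:derived}
Let $\cc_{dg}$ be the dg quotient of the dg enhancement of $\per\Ga$ by that of $\pvd_e\Ga$. By Lemma~\ref{lem:dense}, $H^0(\cc_{dg})=\cc$. Let $\ch_{dg}$ be obtained by applying $\tau_{\le0}$ to the morphism complexes of the full dg subcategory on the objects of $\ch$.

We recall Chen's definition of the bounded derived category \cite{Ch}. Let $\ct\subseteq\cd(\ch_{dg})$ be the triangulated subcategory generated by the representable modules $X^\wedge$. A conflation $X\to Y\to Z$ of $\ch$ gives a morphism $\mathrm{Cone}(X^\wedge\to Y^\wedge)\to Z^\wedge$. We call its cone the \emph{defect} of the conflation. By the long exact Hom sequence, the defect has cohomology only in degree zero, where it is
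\[
\coker\bigl(\ch(-,Y)\to\ch(-,Z)\bigr).
\]
Let $\cn\subseteq\ct$ be the triangulated subcategory generated by the defects. Then $\cd^b(\ch_{dg})=\ct/\cn$. The dg functor $\ch_{dg}\to\cc_{dg}$ induces a triangle functor $\cd^b(\ch_{dg})\to\cc$.

\begin{Lem}\label{lem:negative}
The map $H^j(\Ga)\to\Hom_\cc(T,\Si^jT)$ is bijective for all $j\le0$.
\end{Lem}

\begin{proof}
The target is the colimit of the spaces $\Hom(U,\Si^j\Ga)$ over the triangles $U\to\Ga\to N\to\Si U$ with $N\in\pvd_e\Ga$. Since $\Ga\to N$ factors through $\tau_{\le0}N$, we may restrict to $N\in\cd^{\le0}$. Then $\Hom(N,\Si^l\Ga)=0$ for $l\le2$, by \eqref{eq:dual}. So $H^j(\Ga)\to\Hom(U,\Si^j\Ga)$ is bijective.
\end{proof}

\begin{Prop}\label{prop:derived}
The functor $\cd^b(\ch_{dg})\to\cc$ is an equivalence. If $H^i(\Ga)=0$ for $i\neq0$, then $\ch$ is an exact category and $\cd^b(\ch)\simeq\cc$.
\end{Prop}

\begin{proof}
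By Lemma~\ref{lem:negative}, the morphism $\Ga\to\ch_{dg}(T,T)$ is a quasi-isomorphism. So the induction functor $\lambda\colon\cd(\Ga)\to\cd(\ch_{dg})$ is fully faithful. Its right adjoint $\rho$ is evaluation at $T$. The silting subcategory $\add\Ga$ generates $\per\Ga$ as a triangulated category, so $\lambda(\per\Ga)\subseteq\ct$.

Let $X\in\ch$, and let $\delta$ be the defect of a presentation $V_1\to V_0\to X$. We have a triangle $\lambda M\to X^\wedge\to\delta\to\Si\lambda M$ with $M\in\cf$. Since $T$ is rigid, $\rho\delta=0$. Thus $\rho X^\wedge\simeq M$, and $\delta$ is the cone of the counit at $X^\wedge$. It follows that $\rho(\ct)\subseteq\per\Ga$ and that the counit at each object of $\ct$ has its cone in $\cn$.

If $\delta$ is the defect of any conflation $X\to Y\to Z$, then $\rho\delta$ is a submodule of $RX$. So $\rho(\cn)\subseteq\pvd_e\Ga$. Conversely, for an unfrozen vertex $i$, choose $X\in\ch$ with $RX\simeq S_i$. The defect $\delta$ of a copresentation of $X$ satisfies $\rho\delta\simeq S_i$, and so $\lambda S_i\simeq\lambda\rho\delta\in\cn$. Therefore $\lambda$ and $\rho$ induce quasi-inverse equivalences between $\per\Ga/\pvd_e\Ga$ and $\ct/\cn$. The composition of $\lambda$ with $\ct\to\cc$ is $\pi$, and the first assertion follows.

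Suppose that $H^i(\Ga)=0$ for $i\ne0$. Then $\Ext^j(T,T)=0$ for $j<0$, by Lemma~\ref{lem:negative}. Using a copresentation of $Y$ and then a presentation of $X$, we get $\Ext^j(X,Y)=0$ for all $X,Y\in\ch$ and $j<0$. So inflations are monomorphisms and deflations are epimorphisms, and $\ch$ is exact by \cite[Corollary~3.18]{NP}. Moreover $\ch_{dg}$ is quasi-equivalent to $\ch$. Thus $\ct=\ck^b(\ch)$, and $\cn$ is the subcategory of acyclic complexes.
\end{proof}

\section{Relationship with Plamondon's category}\label{s:plamondon}

We write $\ol X=p^*X$. Let $X\in\ch$. Since $T$ is rigid, a presentation of $X$ gives projective presentations of the $A$-modules $\Hom(T,X)$ and $R'X$, and a copresentation gives one of $RX$. Applying $p^*$ tensors these projective presentations with $\ol A$. By Lemma~\ref{lem:prcopr}, $p^*$ therefore induces isomorphisms
\begin{equation}\label{eq:modules}
\Hom(T,X)\otimes_A\ol A\iso\Hom(\ol T,\ol X),\qquad RX\iso\ol R\,\ol X,\qquad R'X\iso\ol R{}'\ol X.
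\end{equation}
Recall that $\ci$ is the ideal of $\ch$ generated by $\ol{AeA}\subseteq\End(T)$.

\begin{Prop}\label{prop:quotient}
The functor $p^*$ induces an equivalence $\ch/\ci\iso\cd(\ol Q,\ol W)$.
\end{Prop}

\begin{proof}
For full faithfulness we follow \cite[Proposition~4.7]{KW}. Let $X,Y\in\ch$. By Proposition~\ref{prop:KW}~c) and \eqref{eq:modules}, the map $\Hom(X,Y)/[T]\to\Hom(\ol X,\ol Y)/[\ol T]$ is bijective. Choose a copresentation $X\xrightarrow{u}U_0\xrightarrow{b}U_1$ and a presentation $V_1\xrightarrow{d}V_0\xrightarrow{v}Y$. By rigidity, $u$ and $v$ are $\add T$-approximations. So $[T](X,Y)$ consists of the morphisms $vhu$ with $h\colon U_0\to V_0$. If $vhu=0$, then $hu=dau$ for some $a\colon U_0\to V_1$, and then $h-da$ factors through $b$. Hence
\[
[T](X,Y)=\coker\bigl(\Hom(U_0,V_1)\oplus\Hom(U_1,V_0)\to\Hom(U_0,V_0)\bigr),
\]
and likewise in $\oc$. On $\add T$, the functor $p^*$ is full with kernel $\ci$. So $[T](X,Y)\to[\ol T](\ol X,\ol Y)$ is surjective with kernel $\ci(X,Y)$. Thus $p^*$ is full on $\ch$ with kernel $\ci$.

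By fullness, $p^*$ takes each indecomposable of $\ch$ to zero or to an object with local endomorphism ring. Since both categories are Krull--Schmidt, the essential image of $p^*$ is closed under summands. Now let $Z\in\cd(\ol Q,\ol W)$. By Proposition~\ref{prop:KW}~c) and Lemma~\ref{lem:prcopr}, there is an $X\in\ch$ with $RX\simeq\ol RZ$. Then $\ol X$ and $Z$ are isomorphic modulo $[\ol T]$. So $Z$ is a summand of $p^*(X\oplus T^m)$ for some $m$, and it lies in the essential image.
\end{proof}

\begin{Prop}\label{prop:ext}
For $X,Y\in\ch$, the map $\Ext^1_\cc(X,Y)\to\Ext^1_{\oc}(\ol X,\ol Y)$ is an isomorphism of finite-dimensional spaces.
\end{Prop}

\begin{proof}
Choose a presentation $V_1\to V_0\to X$. We have $\Hom(V_j,Y)=\Hom(T,Y)\otimes_A\Hom(V_j,T)$. So the cokernel of $\Hom(V_0,Y)\to\Hom(V_1,Y)$ is $\Hom(T,Y)\otimes_AR'X$, and we obtain an exact sequence
\[
0\to\Hom(T,Y)\otimes_AR'X\to\Ext^1(X,Y)\to\Ext^1(V_0,Y)\to\Ext^1(V_1,Y).
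\]
The functor $p^*$ maps it to the analogous sequence in $\oc$. By \eqref{eq:modules}, this map is bijective on the last two terms. It is also bijective on the first term, because $R'X$ is an $\ol A$-module. So it is bijective on $\Ext^1(X,Y)$. Finally, $\Hom(T,Y)$ is finitely generated over $A$, and $R'X$ and $RY$ are finite-dimensional. So all terms are finite-dimensional.
\end{proof}

\begin{Thm}\label{thm:A}
Let $(Q,F,W)$ be any ice quiver with potential.
\begin{itemize}
\item[1)] The functor $p^*$ induces an equivalence $\ch/\ci\iso\cd(\ol Q,\ol W)$ and bijections on $\Ext^1$. We have $\ci=[\cp]$ if and only if $AeA$ is closed.
\item[2)] We have $\ch=\{X\in\cy\mid p^*X\in\cd(\ol Q,\ol W)\}$. There are bifunctorial isomorphisms $D\Ext^1(X,Y)\simeq\Ext^1(Y,X)$ for $X,Y\in\ch$, and $T$ is cluster-tilting in $\ch$. The projectives and the injectives of $\ch$ are the objects of $\cp$. The category $\ch$ is Frobenius if and only if $(\ol Q,\ol W)$ is Jacobi-finite.
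\item[3)] We have $\cd^b(\ch_{dg})\simeq\cc$. If $H^i(\Ga)=0$ for $i\ne0$, then $\ch$ is exact and $\cd^b(\ch)\simeq\cc$.
\end{itemize}
\end{Thm}

\begin{proof}
Part 1) follows from Propositions~\ref{prop:quotient} and~\ref{prop:ext}, since $[\cp]$ is generated by $[\cp](T,T)=AeA$. Part 3) is Proposition~\ref{prop:derived}, and the first assertion of 2) is Proposition~\ref{prop:Y}.

By \cite[Proposition~2.16]{Pl}, there is a non-degenerate bifunctorial pairing between $\Hom(U,V)$ and $\Hom(V,\Si^2U)$ for $U,V\in\pr\ol T$. We take $U=\ol X$ and $V=\Si\ol Y$ and obtain the duality from Proposition~\ref{prop:ext}.

Presentations and copresentations show that $\add T$ is functorially finite in $\ch$. If $RX=0$, the copresentation of $X$ splits, and if $R'X=0$, its presentation splits. So the rigid object $T$ is cluster-tilting. In particular, each projective lies in $\add T$. The summand of $T$ at an unfrozen vertex $i$ is not projective, because $S_i\simeq RY$ for some $Y\in\ch$. The objects of $\cp$ are projective since $\ch\subseteq\cy$. By the duality, the injectives are the same as the projectives.

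If $\ch$ has enough projectives, choose a conflation $Y\to P\to T$ with $P\in\cp$. Then $\ol Y\simeq\Si^{-1}\ol T$, so $\ol A\simeq\ol R\,\ol Y\simeq RY$ is finite-dimensional. The converse is Theorem~\ref{thm:KW}~c).
\end{proof}

\section{Relationship with the boundary dg algebra}\label{s:boundary}

\subsection{Gorenstein projective dg modules}
Recall that $B=e\Ga e$, and that $\Phi\colon\cc\to\cd(B)$ is induced by $M\mapsto Me$.

\begin{Def}\label{def:gpr}
A dg $B$-module $L$ is \emph{pseudo-coherent} if for each $n$ there is a morphism $P\to L$ with $P$ perfect and with cone in $\cd^{\le-n}$. We denote by $\cg(B)\subseteq\cd(B)$ the full subcategory of the pseudo-coherent $L$ such that $\Ext^i_B(L,B)=0$ for $i\gg0$. We denote by $\gpr_\infty(B)$ the full subcategory of the pseudo-coherent $L\in\cd^{\le0}$ such that $\Ext^i_B(L,B)=0$ for all $i>0$.
\end{Def}

Pseudo-coherent modules are called almost perfect in \cite[Section~7.2.4]{Lu}. They form a thick subcategory and are bounded above. The top cohomology of a pseudo-coherent module is finitely generated over $H^0(B)=eAe$. If $B$ is an ordinary algebra, they are the objects isomorphic to right bounded complexes of finitely generated projectives. Thus $\cg(B)$ is thick, and $\gpr_\infty(B)$ is extension-closed, hence extriangulated. We need two more facts about a pseudo-coherent $L$.
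\begin{itemize}
\item[(P1)] For $N\in\pvd B$, the space $\Ext^i_B(L,N)$ is finite-dimensional for all $i$ and vanishes for $i\ll0$.
\item[(P2)] If $\RHom_B(L,Se)=0$, then $L=0$.
\end{itemize}
In (P1), finiteness follows by replacing $L$ with a perfect approximation, and vanishing holds because $L$ is bounded above. For (P2), the top cohomology of a non-zero $L$ has a simple quotient, and each simple $eAe$-module is a summand of $Se$.

\subsection{Generation by the frozen simples}\label{ss:generation}
From here until Section~\ref{ss:summary}, we assume that $(\ol Q,\ol W)$ is Jacobi-finite. For $N\in\cd(\Ga)$ put
\[
N^!=\RHom_\Ga(\oGa,N)\in\cd(\oGa)\subseteq\cd(\Ga).
\]
If $N$ is bounded below, then so is $N^!$. By Theorem~\ref{thm:KW}~a), for all $M,N\in\cd(\Ga)$ we have a triangle
\begin{equation}\label{eq:rec}
\RHom_{\oGa}(p^*M,N^!)\longrightarrow\RHom_\Ga(M,N)\longrightarrow\RHom_B(Me,Ne)\longrightarrow\Si\RHom_{\oGa}(p^*M,N^!).
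\end{equation}

\begin{Lem}\label{lem:two}
\begin{itemize}
\item[a)] Let $H$ be a homological or cohomological functor on $\per\Ga$ which vanishes on $\thick(e\Ga)$ and on $\pvd_e\Ga$. If $H(\Si^j\Ga)=0=H(\Si^{j+1}\Ga)$ for some $j$, then $H=0$.
\item[b)] Let $K\in\thick(e\Ga)$. If the cohomology of $K^!$ vanishes in two consecutive degrees, then $K^!=0$.
\end{itemize}
\end{Lem}

\begin{proof}
a) By Theorem~\ref{thm:KW}~b), $H$ factors through $\oc=\Si^j\add\ol T*\Si^{j+1}\add\ol T$.

b) We apply a) to $\Hom_\Ga(-,K^!)$. This functor vanishes on $\thick(e\Ga)$ since $K^!e=0$. For $N\in\pvd_e\Ga$, we have $\Hom(N,K^!)=\Hom(N,K)=0$.
\end{proof}

\begin{Lem}\label{lem:leftright}
For $M\in\pvd\Ga$, we have $p^*((DM)^\vee)\simeq\Si^{-3}p^*M$ in $\per\oGa$.
\end{Lem}

\begin{proof}
Put $U=p^*((DM)^\vee)$ and $V=\Si^{-3}p^*M$. For $N\in\pvd\oGa$, Proposition~\ref{prop:KW}~a) gives natural isomorphisms of finite-dimensional spaces
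\[
\Hom_{\oGa}(U,N)\simeq H^0(N\lten_\Ga DM)\simeq D\Hom_\Ga(N,M)\simeq\Hom_\Ga(M,\Si^3N)\simeq\Hom_{\oGa}(V,N).
\]
The truncations $\tau_{\ge-n}U$ and $\tau_{\ge-n}V$ lie in $\pvd\oGa\cap\cd^{\ge-n}$ and corepresent the same functor on this category. So they are isomorphic. Since $U$ and $V$ are perfect, for large $n$ they have no non-zero morphisms to objects of $\cd^{<-n}$. For such $n$, the functor $\tau_{\ge-n}$ is fully faithful on $\{U,V\}$. Hence $U\simeq V$.
\end{proof}

Consider the following two conditions.
\begin{itemize}
\item[(G)] $\per\Ga=\thick(e\Ga,S)$.
\item[(V)] $(e\Ga)^!=0$.
\end{itemize}
By Theorem~\ref{thm:KW}~b), condition (G) says that the images of the frozen simples generate $\oc$ as a thick subcategory. By \eqref{eq:rec}, we have $\Ext^i_B(\Ga e,B)\simeq H^{i+1}((e\Ga)^!)$ for $i>0$. So by Lemma~\ref{lem:two}~b), condition (V) says that $\Ext^i_B(\Ga e,B)=0$ for all $i>0$. It implies that
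\begin{equation}\label{eq:V}
eM^\vee=\RHom_\Ga(M,e\Ga)\iso\RHom_B(Me,B)\qquad\text{for all }M\in\cd(\Ga).
\end{equation}

\begin{Prop}\label{prop:generation}
The dg module $\Ga^!$ is bounded below if and only if {\rm(G)} and {\rm(V)} hold.
\end{Prop}

\begin{proof}
The perfect $N$ such that $N^!$ is bounded below form a thick subcategory containing $S$. Under (V) it contains $e\Ga$, and under (G) it then contains $\Ga$.

Conversely, let $\Ga^!$ be bounded below. Then (V) holds by Lemma~\ref{lem:two}~b). To prove (G), we may assume that $\ol Q$ is not empty. Consider the left dg $\oGa$-module $Z=\oGa\lten_\Ga I$. By \eqref{eq:I}, its dual is $\Ga^!$, so $Z$ is bounded above.

We claim that $Z\simeq\Si^3\oGa$. Let $\ol S$ be the sum of the unfrozen simples. If a left $\oGa$-module $Y$ is non-zero and bounded above, with top degree $t$, then
\begin{equation}\label{eq:nak}
H^t(\ol S\lten_{\oGa}Y)=H^t(Y)/(\operatorname{rad}\ol A)H^t(Y)\ne0,
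\end{equation}
because $\operatorname{rad}\ol A$ is nilpotent. For an unfrozen vertex $i$, the complex $S_i\lten_{\oGa}Z=S_i\lten_\Ga I$ has dual $\RHom_\Ga(S_i,\Ga)$. By \eqref{eq:dual}, its cohomology is one-dimensional and lies in degree $-3$. By \eqref{eq:nak}, the top degree of $Z$ is $-3$, and the top of $H^{-3}(Z)$ contains each simple $\ol A$-module once. Lifting generators of this top gives a morphism $\Si^3\oGa\to Z$ which becomes invertible under $\ol S\lten_{\oGa}-$. Its cone is bounded above, so it vanishes by \eqref{eq:nak}. This proves the claim.

Since $H^{-3}(Z)$ is the colimit of the $H^{-3}(\oGa\lten_\Ga I_n)$, the isomorphism $\Si^3\oGa\to Z$ factors through $\oGa\lten_\Ga I_n$ for some $n$. So $\Si^3\oGa$ is a direct summand of $\oGa\lten_\Ga I_n$. Dualizing over $\oGa$, we see that $\Si^{-3}\oGa$ is a summand of $p^*(I_n^\vee)$. By Lemma~\ref{lem:leftright}, $\oGa$ is a summand of $p^*(\Ga/\fm^n)$. Since $\Ga/\fm^n\in\thick(S)$, condition (G) follows.
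\end{proof}

\subsection{Full faithfulness}

\begin{Prop}\label{prop:ff}
The following are equivalent:
\begin{itemize}
\item[a)] $\Ga^!$ is bounded below;
\item[b)] $\Phi\colon\cc\to\cd(B)$ is fully faithful;
\item[c)] $\Phi$ is fully faithful on $\ch$.
\end{itemize}
\end{Prop}

\begin{proof}
Assume a), and let $M,N\in\per\Ga$. We use Wu's relative truncations \cite{Wu1}: let $M_n$ be the fiber of $M\to\tau_{>-n}p^*M$. The target lies in $\pvd_e\Ga$, so $\pi M_n\simeq\pi M$. Moreover $p^*M_n\simeq\tau_{\le-n}p^*M$. Since $N^!$ is bounded below, the triangle \eqref{eq:rec} shows that
\[
\Hom_\Ga(M_n,N)\longrightarrow\Hom_B(Me,Ne)
\]
is bijective for large $n$. Surjectivity shows that $\Phi$ is full. If a fraction $M\leftarrow M'\to N$ is annihilated by $\Phi$, then injectivity for $M'$ shows that $M'_n\to M'\to N$ vanishes for large $n$. So $\Phi$ is faithful. Thus a) implies b), and clearly b) implies c).

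Assume c). The map $\phi_X\colon\Hom_\cc(X,T)\to\Hom_B(\Phi X,\Phi T)$ is bijective for $X\in\ch$ and for all shifts $X$ of objects of $\cp$. Suppose that it is bijective on $\Si^j\ch$. For $X\in\ch$, choose a conflation $X\to P\to X'$ with $P\in\cp$, and apply both functors to
\[
\Si^jP\to\Si^jX'\to\Si^{j+1}X\to\Si^{j+1}P\to\Si^{j+1}X'.
\]
By the four lemma, $\phi_{\Si^{j+1}X}$ is surjective. This holds for every object of $\ch$, in particular for $X'$. The other half of the four lemma now shows that $\phi_{\Si^{j+1}X}$ is injective. By induction, $\phi_{\Si^jT}$ is bijective for all $j\ge0$. By Lemma~\ref{lem:negative} and \eqref{eq:rec}, we get $H^i(\Ga^!)=0$ for $i\le0$.
\end{proof}

\subsection{The essential image}
Call a left dg $\Ga$-module \emph{profinite} if it is of the form $DK$, where $K$ is a right dg module each of whose elements is annihilated by some $\fm^n$. For example, $\Ga e_i=D(e_iI)$ is profinite. By \eqref{eq:I}, so is $M^\vee=D(M\otimes_\Ga I)$ for each cofibrant $M$. If $DK$ is profinite, then so is $\tau_{\le m}DK=D(\tau_{\ge-m}K)$.

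\begin{Lem}\label{lem:perfect}
Let $U$ be profinite and bounded above. If $S\lten_\Ga U$ has finite-dimensional total cohomology, then $U$ is perfect.
\end{Lem}

\begin{proof}
We use induction on this dimension. Let $U=DK$ be non-zero in the derived category, with top degree $t$. The $A$-module $H^{-t}(K)$ contains a non-zero element annihilated by the arrow ideal. Evaluation at this element is a non-zero linear form on $S\otimes_AH^t(U)=H^t(S\lten_\Ga U)$. In particular, the dimension is positive.

Choose a vertex $i$ and a cycle $x\in e_iU^t$ with non-zero image in $S\otimes_AH^t(U)$. It defines a dg map $f\colon\Si^{-t}\Ga e_i\to U$. For $y\in K$, the linear form $\gamma\mapsto x(y\gamma)$ on $\Ga e_i$ vanishes on $\fm^ne_i$ for large $n$. So $f$ is the dual of a dg map $K\to\Si^te_iI$, and its cone is profinite. This cone is bounded above. The map $S\lten_\Ga f$ has one-dimensional source and is injective in cohomology. So the dimension drops by one when we pass to the cone, and the claim follows.
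\end{proof}

\begin{Lem}\label{lem:nakayama}
Assume {\rm(G)}. If $L$ is pseudo-coherent and $\RHom_B(L,B)=0$, then $L=0$.
\end{Lem}

\begin{proof}
The perfect $N$ such that $\Ext^i_B(L,Ne)=0$ for $i\ll0$ form a thick subcategory of $\per\Ga$. It contains $e\Ga$ by hypothesis and $S$ by (P1), so it contains $\Ga$. Hence Lemma~\ref{lem:two}~a) applies to the functor $N\mapsto\Hom_B(L,Ne)$, and this functor vanishes. In particular $\RHom_B(L,Se)=0$, and $L=0$ by (P2).
\end{proof}

\begin{Prop}\label{prop:image}
If $\Ga^!$ is bounded below, then the essential image of $\Phi$ is $\cg(B)$, and that of its restriction to $\ch$ is $\gpr_\infty(B)$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:generation}, conditions (G) and (V) hold.

\emph{Step 1. The image lies in $\cg(B)$.} Iterated syzygies in $\ch$ give a morphism $T\to\Si^n\Omega^nT$ with fiber in $\thick(\cp)$. Since $\Phi(\ch)\subseteq\cd^{\le0}$, the module $\Phi T=\Ga e$ is pseudo-coherent. By (V) it lies in $\cg(B)$, and $\cc=\thick(T)$.

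\emph{Step 2. A perfect module attached to $L\in\cg(B)$.} Put $M=L\lten_Be\Ga$, so that $Me=L$. For each perfect $N$ we have
\begin{equation}\label{eq:M}
N\lten_\Ga M^\vee\simeq\RHom_\Ga(M,N)\simeq\RHom_B(L,Ne).
\end{equation}
The perfect $N$ such that $\Ext^i_B(L,Ne)$ is finite-dimensional for $i\gg0$ form a thick subcategory. It contains $e\Ga$ because $L\in\cg(B)$, and it contains $S$ by (P1). By (G), it contains $\Ga$. So there is an $m$ such that, for all $i>m$, the module $H^i(M^\vee)$ is finite-dimensional and $eH^i(M^\vee)=\Ext^i_B(L,B)=0$. Consider the truncation triangle
\[
U\xrightarrow{\ u\ }M^\vee\longrightarrow U'\longrightarrow\Si U,\qquad U=\tau_{\le m}(M^\vee).
\]

By \eqref{eq:M} and (P1), the cohomology of $S\lten_\Ga M^\vee$ is bounded below and finite-dimensional in each degree. The cohomology of $U'$ has the same two properties. So does that of $S\lten_\Ga U'$, because $S$ is perfect, and hence so does that of $S\lten_\Ga U$. But $S\lten_\Ga U$ is also bounded above. Thus $U$ is perfect, by Lemma~\ref{lem:perfect}.

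\emph{Step 3. We have $L\simeq U^\vee e$.} By adjunction, $u$ corresponds to a morphism $g\colon M\to U^\vee$, and $g^\vee$ identifies with $u$. So the cone $C$ of $g$ satisfies $C^\vee\simeq\Si^{-1}U'$. By \eqref{eq:V},
\[
\RHom_B(Ce,B)\simeq\Si^{-1}eU'=0.
\]
The module $Ce$ is the cone of $L\to U^\vee e$, so it is pseudo-coherent by Step~1. By Lemma~\ref{lem:nakayama}, it vanishes. Thus $L\simeq\Phi\pi(U^\vee)$.

Finally, $\Phi$ is fully faithful by Proposition~\ref{prop:ff}, and it takes $\cp$ onto $\add B$. So $\Phi X\in\gpr_\infty(B)$ if and only if $X\in\cy=\ch$.
\end{proof}

\subsection{Summary of results}\label{ss:summary}

\begin{Thm}\label{thm:B}
For any ice quiver with potential, the following are equivalent.
\begin{itemize}
\item[1)] $\Phi$ induces an equivalence of extriangulated categories $\ch\iso\gpr_\infty(B)$, that is, an equivalence which is bijective on $\Ext^1$.
\item[2)] $(\ol Q,\ol W)$ is Jacobi-finite and $\Phi$ is fully faithful on $\ch$.
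\item[3)] $(\ol Q,\ol W)$ is Jacobi-finite and $\Ext^i_\Ga(\oGa,\Ga)=0$ for $i\ll0$.
\item[4)] $(\ol Q,\ol W)$ is Jacobi-finite, $\Ext^i_B(\Ga e,B)=0$ for $i>0$, and the images of the frozen simples generate $\oc$ as a thick subcategory.
\end{itemize}
In this case, $\Phi$ induces triangle equivalences $\cc\iso\cg(B)$ and $\oc\iso\cg(B)/\per B$. Moreover, $\Ext^i_B(L,B)=0$ for all $L\in\cd^{\ge0}(B)$ and all $i>3$.
\end{Thm}

\begin{proof}
Conditions 2), 3) and 4) are equivalent by Propositions~\ref{prop:generation} and~\ref{prop:ff}. By Propositions~\ref{prop:ff} and~\ref{prop:image}, they imply 1) and the equivalence $\cc\iso\cg(B)$. The equivalence for $\oc$ then follows from Theorem~\ref{thm:KW}~b).

Assume 1). To get 2), we must show that $\ol A$ is finite-dimensional. Since $\Ga e\in\gpr_\infty(B)$, there is a triangle $L\to B^n\to\Ga e\to\Si L$ whose middle map is surjective on $H^0$. Then $L\in\gpr_\infty(B)$, so $L\simeq\Phi Y$ with $Y\in\ch$. Hence $\Ext^1_B(\Ga e,L)\simeq RY$ is finite-dimensional. This space contains the cokernel of $\Hom_B(\Ga e,B^n)\to\End_B(\Ga e)=A$. By full faithfulness, the image of this map lies in $AeA$. So the cokernel surjects onto $\ol A$, which is therefore finite-dimensional.

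For the last assertion, let $L\in\cd^{\ge0}(B)$ and put $M=\tau_{\ge0}(L\lten_Be\Ga)$, so that $Me\simeq L$. By \eqref{eq:V} and \eqref{eq:I}, the complex $\RHom_B(L,B)$ is a summand of $D(M\lten_\Ga I)$. The semi-free resolutions of the simple left modules show that $M\lten_\Ga S\in\cd^{\ge-3}$. Each $I_n$ is a finite extension of simple left modules placed in non-negative degrees. So $M\lten_\Ga I_n\in\cd^{\ge-3}$ for all $n$, and hence $M\lten_\Ga I\in\cd^{\ge-3}$.
\end{proof}

\begin{Cor}\label{cor:bounded}
Assume that $(\ol Q,\ol W)$ is Jacobi-finite.
\begin{itemize}
\item[a)] If $\Ga$ has bounded cohomology, then the conditions of Theorem~\ref{thm:B} hold, and $\cg(B)$ consists of the pseudo-coherent dg modules with bounded cohomology.
\item[b)] Suppose that $H^i(\Ga)=0$ for $i\ne0$, and identify $B$ with $eAe$. Then $B$ has injective dimension at most $3$ on both sides. The functor $\Hom_\ch(\pi(e\Ga),-)$ is an exact equivalence from $\ch$ onto the category of all $B$-modules $L$ which have a resolution by finitely generated projectives and satisfy $\Ext^i_B(L,B)=0$ for $i>0$. Moreover
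\[
\cc\simeq\ck^{-,b}(\proj B),\qquad\oc\simeq\ck^{-,b}(\proj B)/\ck^b(\proj B),
\]
and the simple $B$-modules generate the latter category as a thick subcategory.
\end{itemize}
\end{Cor}

\begin{proof}
a) Since $\Ga$ is bounded below, so is $\Ga^!$. The objects of $\cg(B)=\thick(\Ga e)$ are bounded. Conversely, a bounded pseudo-coherent module lies in $\cg(B)$ by the last assertion of the theorem.

b) The bound on the injective dimension is the last assertion of the theorem, applied to $\Ga$ and to $\Ga^{op}$. By the proof of Proposition~\ref{prop:derived}, negative extensions vanish in $\ch$. So for $X\in\ch$, the dg module $\Phi X$ is the module $\Hom_\ch(\pi(e\Ga),X)$ placed in degree zero. Hence $\gpr_\infty(B)$ is the stated category of modules. The rest follows from a) and the theorem.
\end{proof}

In the notation of \cite[Theorem~4.17]{KW}, part b) shows that $\gpr_\infty(B,A)$ always equals $\gpr_\infty(B)$.

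\begin{Rem}\label{rem:reflexive}
Like the definition in \cite{KW}, Definition~\ref{def:gpr} does not ask for reflexivity. Suppose that the conditions of Theorem~\ref{thm:B} hold. By \eqref{eq:V}, the $B$-dual of $\Ga e$ is $e\Ga$. So by \eqref{eq:rec} for $\Ga^{op}$, the derived biduality morphism of $\Ga e$ is invertible if and only if $\Ga^{op}$ satisfies (V). Condition (G) is left-right symmetric by Lemma~\ref{lem:leftright}. Since $\cg(B)=\thick(\Ga e)$, all objects of $\gpr_\infty(B)$ are reflexive if and only if the conditions of the theorem also hold for $\Ga^{op}$. This is so in Corollary~\ref{cor:bounded} and in Propositions~\ref{prop:periodic} and~\ref{prop:finitetype} below, whose hypotheses are symmetric (for periodicity, again by Lemma~\ref{lem:leftright}). We do not know whether it is always so.
\end{Rem}

\section{Examples}\label{s:examples}

\subsection{The ideal $AeA$}\label{ss:closed}
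Let $(\ol Q,\ol W)$ be any quiver with potential. For \emph{principal coefficients}, one adds a frozen vertex $j'$ and an arrow $a_j\colon j'\to j$ for each vertex $j$, and takes $W=\ol W$. No arrow of $Q$ ends at a frozen vertex, so $AeA=Ae$ is closed. Hence $\ch/[\cp]\simeq\cd(\ol Q,\ol W)$. If $\ol A$ is infinite-dimensional, then $Ae$ is not finitely generated over the semisimple algebra $eAe$. So $\cp$ is not functorially finite in $\add T$, and Assumption~1 of \cite{KW} fails.

The closure in Theorem~\ref{thm:A} cannot be omitted. Take an unfrozen vertex $1$ with a loop $x$, a frozen vertex $2$, arrows $a\colon1\to2$ and $b\colon2\to1$, and $W=0$. For an element of $AeA$, the matrix formed by the coefficients of the paths $x^mbax^n$ has finite rank. So $\sum_nx^nbax^n$ lies in $\ol{AeA}$ but not in $AeA$.

\subsection{A relative Jacobian algebra which is not coherent}\label{ss:noncoherent}
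Let $Q$ have vertices $1,2,3$, arrows $a\colon2\to1$, $b\colon3\to2$, $c\colon1\to3$, and five loops $x,y,z,u,v$ at the vertex $2$. Freeze the vertices $2,3$ and the arrows $b,x,y,z$, and put
\[
W=abc+uzy+v(zx-xz).
\]
The relations $zy=0$ and $zx=xz$ come from a well-known example of a non-coherent graded algebra. We have $\ol A=k$, and
\[
da^*=bc,\qquad dc^*=ab,\qquad du^*=zy,\qquad dv^*=zx-xz,\qquad dt_1=aa^*-c^*c.
\]

Let us show that $H^i(\Ga)=0$ for $i\ne0$. To each graded path, assign the path of $Q$ obtained by replacing $a^*,c^*,u^*,v^*,t_1$ with $bc,ab,zy,zx,abc$, respectively, and call it its \emph{word}. The differential preserves the length of the word, and $\Ga$ is the product of the resulting finite-dimensional complexes. The differential even preserves the word, except for the term $xz$, which lowers it in a lexicographic order with $x<z$. So we may filter by words.

In the associated graded complex, the summand of a given word is a tensor product. It has one factor for each maximal subword among $abc,ab,bc,zy,zx$, and one for each remaining arrow. The factors of the first kind are acyclic. So the cohomology of $\Ga$ lies in degree zero, and $A$ has a topological basis formed by the \emph{normal} paths, those containing none of $ab,bc,zy,zx$.

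Write a normal path ending at $2$ as $x^nw$, where the leftmost letter of $w$ is not $x$. Left multiplication by $z$ takes it to zero if the leftmost letter of $w$ is $y$. Otherwise it takes it to the normal path $x^nzw$, and these paths are pairwise distinct. So the kernel $K$ of $z\colon e_2A\to e_2A$ has as a topological basis the normal paths $x^nyw'$. The elements $x^ny$, $n\ge0$, are linearly independent modulo $K\operatorname{rad}A$. Thus $K$ is not finitely generated, and $A$ is not right coherent. Corollary~\ref{cor:bounded}~b) applies nevertheless.

\subsection{Periodic and finite type}
The proof of the next result uses a Koszul object, in the spirit of the proxy-small objects of Dwyer--Greenlees--Iyengar \cite{DGI}.

\begin{Prop}\label{prop:periodic}
Assume that $(\ol Q,\ol W)$ is Jacobi-finite, and that the image $X$ of $S$ in $\oc$ satisfies $\Si^dX\simeq X$ for some $d>0$. Then {\rm(V)} holds. So the conditions of Theorem~\ref{thm:B} hold if and only if $\oc=\thick(X)$.
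\end{Prop}

\begin{proof}
For $Y,Y'\in\ch$ and $j\ge1$, the map $\Ext^j(Y,Y')\to\Ext^j(\ol Y,\ol{Y'})$ is bijective, by Proposition~\ref{prop:ext} and dimension shifting. Since $\ch$ generates $\cc$, the same holds for any $Y,Y'\in\cc$ and $j\gg0$. After replacing $d$ with a multiple, we can therefore lift an isomorphism $X\to\Si^dX$ to a fraction $S\leftarrow S'\to\Si^dS$ with $S'\in\pvd\Ga$ and $S'e\simeq Se$.

Let $N$ be the cone of $S'\to\Si^dS$. It lies in $\pvd\Ga$ and vanishes in $\oc$, so $p^*N\in\pvd\oGa$. The fiber $K$ of $N\to p^*N$ thus lies in $\pvd\Ga$ and satisfies $p^*K=0$. Hence $K\in\thick(e\Ga)$, and $K^!$ is bounded below. By Lemma~\ref{lem:two}~b), $K^!=0$. The $B$-module $Ke$ is perfect and fits into a triangle
\[
Se\xrightarrow{\ u\ }\Si^dSe\longrightarrow Ke\longrightarrow\Si Se.
\]

Consider the right $B$-module $Z=\oGa\lten_\Ga Ie$, whose dual is $(e\Ga)^!$. Since $Ke$ is perfect and $Ke\lten_Be\Ga\simeq K$, we have
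\[
D\RHom_B(Ke,Z)\simeq Ke\lten_B(e\Ga)^!\simeq K^!=0.
\]
So $\RHom_B(u,Z)$ is invertible. The homotopy colimit of the sequence $Se\to\Si^dSe\to\Si^{2d}Se\to\cdots$ formed by the shifts of $u$ is acyclic. It follows that $\RHom_B(Se,Z)=0$.

On the other hand, $Ie=\bigcup_nI_ne$ lies in the localizing subcategory of $\cd(B)$ generated by $Se$. The functor $-\lten_\Ga Ie$ preserves coproducts and takes $\Ga$ to $Ie$, so $Z$ lies in this subcategory too. Therefore $Z=0$.
\end{proof}

\begin{Prop}\label{prop:finitetype}
Assume that $W$ has no quadratic terms, that $\ol Q$ is connected, that $(\ol Q,\ol W)$ is Jacobi-finite, and that $\oc$ has only finitely many indecomposables up to isomorphism. If some arrow joins a frozen vertex and an unfrozen vertex, then $\ch\simeq\gpr_\infty(B)$.
\end{Prop}

\begin{proof}
All objects of $\oc$ are periodic. By Proposition~\ref{prop:periodic}, it suffices to show that $\cu=\thick(X)$ equals $\oc$.

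Let $f$ be a frozen vertex adjacent to an unfrozen one. Since $W$ has no quadratic terms, the resolution of $S_f$ in Section~\ref{ss:ginzburg} is minimal. So $p^*S_f$ is a minimal semi-free module with one generator, of degree $-1$ or $-2$, for each arrow of $Q$ between $f$ and an unfrozen vertex. Thus $\Si^{-1}p^*S_f$ is a non-zero object of $\ol\cf$, and $\cu\ne0$.

The subcategory $\cu$ has an additive generator, so it is contravariantly finite. By \cite[Proposition~2.3]{IY}, we have $\oc=\cu*\cu^\perp$. By the Calabi--Yau property, $\cu$ and $\cu^\perp$ are orthogonal in both directions. So each indecomposable lies in one of them. Since $\ol A=\End(\ol T)$ is connected, $\ol T$ lies in one of them, and this one is then all of $\oc$. As $\cu\neq0$, we get $\cu=\oc$.
\end{proof}

\subsection{Principal coefficients}
The last example shows that (G) does not imply (V). Conversely, (V) does not imply (G), as one sees by taking $F$ empty.

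\begin{Prop}\label{prop:principal}
Let $\ol Q$ be connected and acyclic, and take principal coefficients as in Section~\ref{ss:closed}. Then {\rm(G)} holds. The conditions of Theorem~\ref{thm:B} hold if and only if $\ol Q$ is a Dynkin quiver.
\end{Prop}

\begin{proof}
The only graded arrow ending at $j'$ is $a_j^*$. So $p^*S_{j'}\simeq\Si^2e_j\oGa$, which gives (G). If $\ol Q$ is Dynkin, then $\oc$ has finitely many indecomposables \cite{Am,BMRRT}, and Proposition~\ref{prop:finitetype} applies.

Suppose that $\ol Q$ is not Dynkin. Since $Q$ is acyclic, there are finitely many graded paths in each degree, and completion plays no role. The algebra $B^0=H^0(B)$ is spanned by the frozen idempotents. Put $L=(1-e)\Ga e$. Cutting each path at its last frozen vertex gives a decomposition of graded right $B$-modules
\[
L=\bigoplus_w w\,a_{s(w)}B,
\]
where $w$ runs through the graded paths of $\oGa$ and $s(w)$ is the source of $w$. So $L$ is semi-free, and the complex $L\otimes_BB^0$ identifies with $\oGa$.

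By \cite{He}, the cohomology of $\oGa$ is the preprojective algebra of $\ol Q$. So it has an infinite basis $\mathcal B$ formed by classes of paths containing no loop $t_i$. Since $W=0$, the elements $wa_{s(w)}$ with $w\in\mathcal B$ are cycles of $L$. They define a morphism
\[
\bigoplus_{w\in\mathcal B}\Si^{-|w|}e_{s(w)'}B\longrightarrow L
\]
which becomes invertible under $-\lten_BB^0$. Its cone is bounded above, and $-\lten_BB^0$ preserves the top cohomology. So the morphism is invertible. Some $w\in\mathcal B$ has degree $-n<0$, and then $\Ext^n_B(L,B)\ne0$. Thus (V) fails.
\end{proof}

\end{document}
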